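\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\title[The Faber-Krahn problem]{The Faber-Krahn Problem for the \\ Pucci and Bellman operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Faber-Krahn inequality is false for Pucci's maximal operator, in every dimension $n\geq 2$ and for every ellipticity ratio $K>1$, even among smooth convex domains close to a ball. More generally, a rotation invariant uniformly elliptic Bellman operator satisfies this inequality only when its first eigenvalue is a multiple of that of the Laplacian.

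Our starting point is the description of a nonlinear eigenvalue as the least of the first eigenvalues of a family of linear operators, which Lions and Badiane-Zeriahi used for the real and the complex Monge-Amp\`ere operators.

We then determine the size of the failure. At fixed volume, the infimum of Pucci's eigenvalue is $K^{-(n-1)/n+o(1)}$ times the eigenvalue of the ball as $K\to\infty$. For convex domains the inequality holds up to an absolute constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\Subset\R^n$, $n\geq 2$, be a domain with smooth boundary. Let $\A$ be a nonempty compact convex set of positive definite symmetric matrices which is \emph{isotropic}, i.e. $OaO^{T}\in\A$ whenever $a\in\A$ and $O\in O(n)$. We study how the first eigenvalue of the Bellman operator
$$
F_\A(D^2u):=\max_{a\in\A}\tr(aD^2u)
$$
depends on the shape of $\Omega$.

This eigenvalue is the unique number $\mu=\mu_\A(\Omega)$ for which one can solve
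\begin{equation}\label{eq:EVP}
\left\lbrace
\begin{array}{lcl}
F_\A(D^2\phi)+\mu\phi=0 & \textnormal{in} & \Omega,\\
\phi=0 & \textnormal{on} & \partial\Omega,\\
\phi>0 & \textnormal{in} & \Omega.
\end{array}
\right.
\end{equation}
The main example is $\A=\{a\,;\ I\leq a\leq KI\}$, where $K\geq1$. Then $F_\A$ is Pucci's maximal operator $\M_K$, and we write $\mu_K(\Omega)$ for its eigenvalue, whose study goes back to C. Pucci \cite{Pu66}. General ellipticity constants $\lambda\leq\Lambda$ reduce to this case with $K=\Lambda/\lambda$.

Denote by $\Omega^*$ a ball with the same volume as $\Omega$, and by $R_\Omega$ its radius. The Faber-Krahn problem asks whether
\begin{equation}\label{eq:FK}
\mu_\A(\Omega)\geq\mu_\A(\Omega^*).
\end{equation}

For the Laplacian this is the theorem of Faber and Krahn. For Pucci's operator the question was raised by I. Birindelli and F. Leoni \cite{BL14}, who gave evidence for a positive answer: they computed $\mu_K$ on a family of plane domains and found that, at fixed area, the most symmetric one has the smallest eigenvalue. Rearrangement methods cover large classes of operators whose principal part is in divergence form \cite{HNR11}, but they do not apply to $\M_K$. As far as we know, the problem has remained open for every $K>1$.

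We approach it through the idea with which P. Badiane and A. Zeriahi \cite{BZ23}, following P.L. Lions \cite{Li85}, solved the eigenvalue problem for the complex Monge-Amp\`ere operator. They write that operator in Bellman form by means of Gaveau's formula. Its eigenvalue is then the least of the first eigenvalues of the linear operators $L_a=\tr(a(x)D^2\,\cdot\,)$, and the minimum is attained at the operator which linearizes the equation at the eigenfunction. We use this in both directions. To bound $\mu_\A$ from above, we take the optimal linear operator of the ball and rotate its axis. To bound it from below, we use Gaveau's formula to turn one solution of a Monge-Amp\`ere equation into a supersolution for all the $L_a$.

\smallskip

The first theorem decides \eqref{eq:FK} for all the operators $F_\A$.

\begin{theorem}\label{thm1}
The inequality \eqref{eq:FK} holds for every smooth bounded domain if and only if all the matrices in $\A$ are multiples of the identity.

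If $\A$ contains any other matrix, there are real analytic uniformly convex domains $\Omega$, arbitrarily close to the unit ball in the $C^\infty$ topology, such that
$$
\mu_\A(\Omega)<\mu_\A(\Omega^*).
$$
In particular this is the case for $\M_K$, for every $n\geq2$ and every $K>1$.
\end{theorem}

It is then natural to ask which lower bound is true. H. Berestycki, L. Nirenberg and S.R.S. Varadhan \cite{BNV94} bounded the first eigenvalue of $L_a$ from below by $\delta R_\Omega^{-2}$, with $\delta>0$ depending on $n$ and on the ellipticity constants (see also \cite{Ca95}). The second theorem gives the optimal power of $K$ in this bound.

\begin{theorem}\label{thm2}
Let $n\geq2$.

$(1)$ For every $K\geq1$ and every smooth bounded domain $\Omega\subset\R^n$,
\begin{equation}\label{eq:lower}
\mu_K(\Omega)\geq\frac{n^2}{4R_\Omega^2}\,K^{-\frac{n-1}{n}}.
\end{equation}

$(2)$ For every $\e>0$ and every $K\geq K_0(n,\e)$, there is a smooth bounded domain $\Omega\subset\R^n$ such that
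$$
\mu_K(\Omega)\leq\frac{1}{R_\Omega^2}\,K^{-\frac{n-1}{n}+\e}.
$$

Consequently
$$
\inf_\Omega\frac{\mu_K(\Omega)}{\mu_K(\Omega^*)}=K^{-\frac{n-1}{n}+o(1)}\qquad\text{as } K\to\infty.
$$
\end{theorem}

This is in contrast with operators in divergence form, for which $a\geq I$ alone gives a lower bound. The domains in $(2)$ are far from convex, and this is necessary: for convex domains \eqref{eq:FK} holds up to a factor independent of $n$ and $K$ (Theorem \ref{thm3}). The same theorem shows that the constant $1/4$ in \eqref{eq:lower} is optimal as $n\to\infty$.

We have not identified optimal domains, and we leave open whether $\e$ can be removed from $(2)$ at the cost of a constant. For Pucci's minimal operator, which is concave and hence not of the form $F_\A$, we disprove the Faber-Krahn inequality only for large $K$ (Proposition \ref{prop:minimal}).

\smallskip

Inequalities opposite to \eqref{eq:FK} were already known for some degenerate Bellman operators. Among convex domains of given volume, the real Monge-Amp\`ere eigenvalue is maximized by ellipsoids \cite{BNT09,Le18}, and in the plane it is minimized by triangles \cite{Gu26}. For the truncated Laplacian see \cite{BGI20,PRS22}. Theorem \ref{thm1} shows that no degeneracy is needed: the ball ceases to be a minimizer for operators arbitrarily close to the Laplacian.

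\smallskip

The text is arranged in the following way. Section 2 collects the known results that we use. In Section 3 we estimate the eigenvalue of rapidly oscillating perturbations of the ball. Section 4 deduces Theorem \ref{thm1} and treats the minimal operator. In Section 5 we prove Theorem \ref{thm2} by a construction on several scales, and we end with convex domains and large dimensions.

\section{Preliminaries}

We write $\B_r$ for the open ball of radius $r$ centered at the origin and $|E|$ for the Lebesgue measure of $E$.

\subsection{The first eigenvalue of a Bellman operator}

In the manner of \cite{BNV94}, set
\begin{equation}\label{eq:def}
\mu_\A(\Omega):=\sup\{\gamma\in\R\,;\ \exists\,\phi\in C^2(\Omega),\ \phi>0,\ F_\A(D^2\phi)+\gamma\phi\leq0\}.
\end{equation}
We have $\mu_\A(t\Omega)=t^{-2}\mu_\A(\Omega)$, so that $\mu_\A(\Omega^*)=R_\Omega^{-2}\mu_\A(\B_1)$.

The following result is due to Lions \cite{Li83} and to Quaas and Sirakov \cite{QS08}. See \cite{BEQ05} for Pucci's operators and \cite{CC95} for the regularity.

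\begin{theorem}\label{thm:exist}
Let $\Omega$ be a smooth bounded domain. Then $0<\mu_\A(\Omega)<\infty$, and for $\mu=\mu_\A(\Omega)$ the problem \eqref{eq:EVP} has a solution $\phi\in C^2(\Omega)\cap C^1(\bar\Omega)$. It is unique up to a positive factor, and $\nabla\phi\neq0$ on $\partial\Omega$.
\end{theorem}

The eigenvalue is often defined with viscosity supersolutions in \eqref{eq:def}. This gives the same number, because the eigenfunction is of class $C^2$.

\subsection{Comparison with linear elliptic operators}

To a measurable map $a:\Omega\to\A$ we attach the operator $L_a\psi:=\tr(aD^2\psi)$. A subsolution for any one of these operators gives an upper bound for $\mu_\A$.

\begin{lem}\label{lem:comp}
Let $\psi\in W^{2,\infty}(\Omega)$ be such that $\{\psi>0\}$ is nonempty and relatively compact in $\Omega$. Assume that $L_a\psi+\gamma\psi\geq0$ a.e. on $\{\psi>0\}$, for some measurable $a:\Omega\to\A$. Then $\mu_\A(\Omega)\leq\gamma$.
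\end{lem}

\begin{proof}
Otherwise there are $\gamma'>\gamma$ and $0<\phi\in C^2(\Omega)$ with $L_a\phi\leq F_\A(D^2\phi)\leq-\gamma'\phi$. After multiplying $\phi$ by a constant, we have $\psi\leq\phi$ with equality at some $x_0\in\Omega$. Then
$$
L_a(\psi-\phi)\geq\gamma'\phi-\gamma\psi\geq\tfrac12(\gamma'-\gamma)\phi(x_0)>0
$$
a.e. near $x_0$. By Bony's maximum principle \cite{Bo67}, this cannot happen near a maximum point of $\psi-\phi$.
\end{proof}

\subsection{Gaveau's formula and the Monge-Amp\`ere equation}

The real form of Gaveau's formula \cite{Ga77} states that $n(\det X)^{1/n}=\inf\{\tr(aX)\,;\ a>0,\ \det a\geq1\}$ for $X\geq0$. We use it as the inequality
\begin{equation}\label{eq:Gaveau}
\tr(aX)\geq n(\det a)^{1/n}(\det X)^{1/n},\qquad a\geq0,\ X\geq0.
\end{equation}
It will be applied to the two functions provided by the next statement.

\begin{theorem}\label{thm:MA}
$(1)$ \textnormal{(\cite{Br91,Mc97})} Let $U\subset\R^n$ be a bounded open set with $|U|=|\B_R|$. There is a convex function $v$ on $\R^n$ with $|\nabla v|\leq1$ whose Hessian in the sense of Alexandrov satisfies $\det D^2v=R^{-n}$ a.e. in $U$.

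$(2)$ \textnormal{(See \cite{Fi17}.)} Let $\Omega$ be a bounded convex domain. There is a convex function $u_0\in C^\infty(\Omega)\cap C^0(\bar\Omega)$ with $\det D^2u_0=1$ in $\Omega$ and $u_0=0$ on $\partial\Omega$.
\end{theorem}

In the last subsection we also need the theorem of Bourgain and Milman \cite{BM87}: there is an absolute constant $c_0>0$ such that
\begin{equation}\label{eq:BM}
|V|\,|V^\circ|\geq c_0^n\,|\B_1|^2
\end{equation}
for every bounded convex domain $V\ni0$, where $V^\circ$ is the polar body. The nonsymmetric case follows from the symmetric one, applied to $V-V$, and from the Rogers-Shephard bound $|V-V|\leq4^n|V|$.

\section{A new perturbation theorem}

In this section we assume that $\A$ contains a matrix which is not a multiple of the identity, and we set $\mu:=\mu_\A(\B_1)$. We use polar coordinates $x=r\omega$. We denote by $\nabla_S$ and $\Delta_S$ the gradient and the Laplacian of the unit sphere, and by $\langle\cdot\rangle$ the mean value on it.

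\begin{theorem}\label{thm:pert}
There are polynomial functions $Y,Z$ on the unit sphere, with
$$
\langle Y\rangle=0,\qquad\langle Y^2\rangle=1,\qquad\langle Z\rangle\leq-n,
$$
such that the domains $\Omega_\e:=\{r\omega\,;\ 0\leq r<1+\e Y(\omega)+\e^2Z(\omega)\}$ satisfy
$$
\mu_\A(\Omega_\e)\leq\mu+O(\e^3)\qquad\text{as }\e\to0^+.
$$
\end{theorem}

As in Rayleigh's classical computation, $Y$ will be a spherical harmonic of degree $k$. If one keeps the linear operator which is optimal for the ball, maintaining the eigenvalue costs a volume of order $k\e^2$. However the perturbation turns the eigenvectors of the Hessian. By turning the coefficient matrix in the same direction we save a volume of order $k^2\e^2$, which dominates when $k$ is large.

We will build a subsolution $\phi+\e v_1+\e^2v_2$, one term in each of the next three subsections. The positive constants $c,c_1,c_2,c_3,C_0$ depend only on $\A$. The notation $O(\cdot)$ may depend on $k$.

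\subsection{The linear operator attached to the ball}

Fix $0<\lambda\leq\Lambda$ with $\lambda I\leq a\leq\Lambda I$ on $\A$. By isotropy and uniqueness, the eigenfunction of $\B_1$ is radial. We write it $\phi(r)$ and normalize it by $\phi'(1)=-1$. Its Hessian has the eigenvalue $\phi''$ in the direction $\omega$ and the eigenvalue $\phi'/r$ on $\omega^\perp$.

Let $\A_0:=\{(A,B)\,;\ \diag(A,B,\dots,B)\in\A\}$. Averaging an optimal matrix over the orthogonal maps which fix $\omega$, we obtain
\begin{equation}\label{eq:radial}
\max_{(A,B)\in\A_0}\Big(A\phi''+(n-1)B\frac{\phi'}{r}\Big)+\mu\phi=0,\qquad0<r<1.
\end{equation}
The same averaging, applied to a nonscalar matrix of $\A$ around an eigenvector for its largest eigenvalue, gives a pair $(A_*,B_*)\in\A_0$ with $A_*>B_*$.

For $0<r<1$ choose a maximizer $(A(r),B(r))$ in \eqref{eq:radial} which depends measurably on $r$, for instance the lexicographically largest one. For $r\geq1$ set $(A(r),B(r)):=(A_*,B_*)$. The matrix $BI+(A-B)\,\omega\otimes\omega$ belongs to $\A$, and the corresponding operator is
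$$
L:=A\,\partial_r^2+B\Big(\frac{n-1}{r}\,\partial_r+\frac{1}{r^2}\Delta_S\Big).
$$
We continue $\phi$ to $[0,2]$ as a $C^1$ solution of the linear equation $L\phi+\mu\phi=0$. Then $\phi\in W^{2,\infty}(\B_2)$, and we fix $C_0$ such that
\begin{equation}\label{eq:C0}
|\phi''|+|\phi'/r|\leq C_0\qquad\text{a.e. on }(0,2).
\end{equation}

The hypothesis on $\A$ enters only through the next lemma.

\begin{lem}\label{lem:gap}
We have $A(r)-B(r)\geq c$ for all $r<1$ close enough to $1$.
\end{lem}

\begin{proof}
As $r\to1^-$ we have $\phi\to0$ and $\phi'/r\to-1$. The equation $L\phi+\mu\phi=0$ gives $\phi''=(n-1)B/A+o(1)$. Testing \eqref{eq:radial} with $(A_*,B_*)$ gives $\phi''\leq(n-1)B_*/A_*+o(1)$. Hence $\limsup B/A\leq B_*/A_*<1$, and the lemma follows since $A\geq\lambda$.
\end{proof}

\subsection{The first corrector}

Let $k$ be a large integer and let $Y$ be a spherical harmonic of degree $k$ with $\langle Y^2\rangle=1$. Set
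$$
\nu:=k(k+n-2)=\langle|\nabla_SY|^2\rangle,\qquad I_k:=[1-2/k,\,1-1/k].
$$

\begin{lem}\label{lem:v1}
For $k$ large there is a function $v_1=f(r)Y(\omega)\in W^{2,\infty}(\B_2)$ such that $Lv_1+\mu v_1=0$ a.e., $f(1)=1$, $f'(1)\leq k/c_1$, and
\begin{equation}\label{eq:gain}
(A-B)\,\big|(f/r)'\big|^2\geq C_0c_2k^2\qquad\text{on } I_k.
\end{equation}
\end{lem}

\begin{proof}
We look for $f(r)=\exp\int_1^r g(s)\,ds/s$. The equation becomes
\begin{equation}\label{eq:Riccati}
A\,rg'=\nu B-\mu r^2-A(g^2-g)-(n-1)Bg.
\end{equation}
Let $c_1:=\frac12\sqrt{\lambda/\Lambda}$. For $k$ large and all $r\in(0,2]$, the right hand side is at least $\lambda k^2/2$ when $g=c_1k$, and at most $-\Lambda k^2$ when $g=k/c_1$. So a solution which starts in $[c_1k,k/c_1]$ stays there as $r$ increases. Take the solutions with $g(r_0)=k$ and let $r_0\to0$. By the Arzel\`a-Ascoli theorem we obtain a locally Lipschitz solution of \eqref{eq:Riccati} on $(0,2]$ with $c_1k\leq g\leq k/c_1$.

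Near the origin, $|f|+r|f'|+r^2|f''|=O(r^{c_1k})$. Hence $v_1\in W^{2,\infty}(\B_2)$ once $c_1k\geq2$. We have $f'(1)=g(1)\leq k/c_1$. On $I_k$ we have $f\geq(1-2/k)^{k/c_1}\geq c$, and therefore $(f/r)'=(g-1)f/r^2\geq ck$. Together with Lemma \ref{lem:gap} this gives \eqref{eq:gain}.
\end{proof}

\subsection{The second corrector}

\begin{lem}\label{lem:v2}
For $k$ large there is $v_2\in W^{2,\infty}(\B_2)$ such that
$$
Lv_2+\mu v_2=-c_2k^2\,{\bf 1}_{I_k}(r)\,|\nabla_SY|^2\qquad\text{a.e.},
$$
and whose restriction $W$ to the unit sphere is a polynomial with $\langle W\rangle\leq-c_3k^2$.
\end{lem}

\begin{proof}
The function $|\nabla_SY|^2$ is a polynomial on the sphere. It is therefore a finite sum $\sum_dY_d$ of spherical harmonics of degree $d$, with $Y_0=\nu$. Let $h_d$ be the $C^{1,1}$ solution on $[0,2]$ of
$$
Ah''+(n-1)B\frac{h'}{r}-d(d+n-2)B\frac{h}{r^2}+\mu h=-c_2k^2\,{\bf 1}_{I_k}
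$$
which vanishes on $[0,1-2/k]$. Then $v_2:=\sum_dh_d(r)Y_d(\omega)$ solves the equation, and $\langle W\rangle=\nu h_0(1)$.

Set $m(r):=\exp\int_1^r\frac{(n-1)B(s)}{sA(s)}\,ds$. The equations for $h_0$ and $\phi$ give
$$
\big(m(h_0'\phi-h_0\phi')\big)'=-c_2k^2\,{\bf 1}_{I_k}\,\frac{m\phi}{A}.
$$
Since $m(1)=1$, $\phi(1)=0$ and $\phi'(1)=-1$, integration up to $r=1$ yields
$$
h_0(1)=-c_2k^2\int_{I_k}\frac{m\phi}{A}\,dr.
$$
The interval $I_k$ has length $1/k$, and for $k$ large we have $\phi\geq1/(2k)$ and $m\geq1/2$ on it. Thus $h_0(1)\leq-c_2/(4\Lambda)=:-c_3$. We conclude because $\nu\geq k^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pert}}

Define
$$
Z:=W+(f'(1)+C_0)Y^2+1.
$$
Then $\langle Z\rangle\leq-c_3k^2+k/c_1+C_0+1$. We now fix $k$ so large that $\langle Z\rangle\leq-n$, and we set $\psi:=\phi+\e v_1+\e^2v_2$.

\smallskip

{\bf Step 1 :} We rotate the operator $L$. Consider the vector fields
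$$
\xi:=C_0^{-1}\,{\bf 1}_{I_k}(r)\,(f/r)'\,\nabla_SY\ \perp\ \omega,\qquad e:=\frac{\omega+\e\xi}{\sqrt{1+\e^2|\xi|^2}}.
$$
By isotropy the matrix $a:=BI+(A-B)\,e\otimes e$ belongs to $\A$. We have
\begin{align*}
L_a\psi-L\psi&=(A-B)\big(D^2\psi(e,e)-D^2\psi(\omega,\omega)\big)\\
&=(A-B)\,\frac{2\e D^2\psi(\omega,\xi)+\e^2\big(D^2\psi(\xi,\xi)-|\xi|^2D^2\psi(\omega,\omega)\big)}{1+\e^2|\xi|^2}.
\end{align*}
Now $D^2\phi(\omega,\xi)=0$. Differentiating $\nabla v_1=f'Y\omega+(f/r)\nabla_SY$ along a ray, we find
$$
D^2v_1(\omega,\xi)=(f/r)'\,\nabla_SY\cdot\xi=C_0|\xi|^2.
$$
Moreover, by \eqref{eq:C0},
$$
D^2\phi(\xi,\xi)-|\xi|^2D^2\phi(\omega,\omega)=(\phi'/r-\phi'')|\xi|^2\geq-C_0|\xi|^2.
$$
As $A>B$ on $I_k$ and $\xi=0$ elsewhere, \eqref{eq:gain} gives
\begin{align*}
L_a\psi-L\psi&\geq\e^2(A-B)C_0|\xi|^2-O(\e^3)\,{\bf 1}_{I_k}\\
&\geq\big(\e^2c_2k^2|\nabla_SY|^2-O(\e^3)\big)\,{\bf 1}_{I_k}.
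\end{align*}
By Lemmas \ref{lem:v1} and \ref{lem:v2}, $L\psi+\mu\psi=-\e^2c_2k^2{\bf 1}_{I_k}|\nabla_SY|^2$. Adding, we get $L_a\psi+\mu\psi\geq-O(\e^3){\bf 1}_{I_k}$. For small $\e$ we have $\psi\geq1/(4k)$ when $r\in I_k$. Hence there is a constant $C$ independent of $\e$ such that
\begin{equation}\label{eq:subsol}
L_a\psi+(\mu+C\e^3)\psi\geq0\qquad\text{a.e. on }\{\psi>0\}.
\end{equation}

\smallskip

{\bf Step 2 :} We check that $\psi<0$ on $\partial\Omega_\e$. At the point $(1+s)\omega$, where $s=\e Y+\e^2Z$, we have
$$
\phi\leq-s+C_0s^2,\qquad v_1=(1+f'(1)s)Y+O(\e^2),\qquad v_2=W+O(\e).
$$
Therefore
$$
\psi\leq\e^2\big(-Z+C_0Y^2+f'(1)Y^2+W\big)+O(\e^3)=-\e^2+O(\e^3),
$$
which is negative for small $\e$. Since $\psi(0)=\phi(0)>0$, Lemma \ref{lem:comp} applies in $\Omega_\e$, and \eqref{eq:subsol} gives $\mu_\A(\Omega_\e)\leq\mu+C\e^3$. \qed

\section{The failure of the Faber-Krahn inequality}

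\subsection{Proof of Theorem \ref{thm1}}

Assume first that $\A=\{sI\,;\ s_0\leq s\leq s_1\}$. A solution of \eqref{eq:EVP} then has $\Delta\phi<0$, so it solves $s_0\Delta\phi+\mu\phi=0$. Thus $\mu_\A$ is $s_0$ times the first eigenvalue of the Laplacian, and \eqref{eq:FK} is the classical Faber-Krahn inequality.

In every other case, consider the domains $\Omega_\e$ of Theorem \ref{thm:pert}. They are real analytic and converge to $\B_1$ in $C^\infty$, so they are uniformly convex for small $\e$. Their volume satisfies
\begin{align*}
R_{\Omega_\e}^n=\big\langle(1+\e Y+\e^2Z)^n\big\rangle&=1+n\e^2\Big(\langle Z\rangle+\frac{n-1}{2}\Big)+O(\e^3)\\
&\leq1-n\e^2
\end{align*}
for small $\e$. It follows that
$$
\frac{\mu_\A(\Omega_\e)}{\mu_\A(\Omega_\e^*)}=\frac{R_{\Omega_\e}^2\,\mu_\A(\Omega_\e)}{\mu_\A(\B_1)}\leq(1-n\e^2)^{2/n}\big(1+O(\e^3)\big)<1
$$
when $\e>0$ is small enough. \qed

\begin{rem}
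The degree $k$ which is needed tends to infinity as $K\to1$, and $\e$ is chosen after $k$. So there is no conflict with the strict minimality of the ball for the Laplacian.
\end{rem}

\subsection{The minimal operator}

Let $\M_K^-(X):=\min\{\tr(aX)\,;\ I\leq a\leq KI\}$, and define $\mu_K^-(\Omega)$ by \eqref{eq:def} with $\M_K^-$ in place of $F_\A$. This is the other principal half-eigenvalue of \cite{BEQ05}.

\begin{prop}\label{prop:minimal}
For $K>16$, the shell $\Omega:=\{x\,;\ \big||x|-1\big|<2K^{-1/2}\}$ satisfies
$$
\mu_K^-(\Omega)\leq C(n)\,K^{-1/n}\,\mu_K^-(\Omega^*).
$$
\end{prop}

\begin{proof}
Let $\beta:=(n-1)K/2$ and $\phi:=e^{-\beta r^2/2}$. Using the matrix with radial eigenvalue $1$ and tangential eigenvalue $K$, we get in $\B_1$
$$
\M_K^-(D^2\phi)\leq\big(\beta^2-(n-1)K\beta\big)\phi=-\beta^2\phi.
$$
Hence $\mu_K^-(\B_1)\geq K^2/4$.

Next let $\psi(r):=(1-s^2)_+^3$, where $s=\sqrt K(r-1)$. Where $1/2\leq s^2<1$ we have $\psi''\geq\psi'^2/(2\psi)$, and so
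$$
\M_K^-(D^2\psi)\geq\frac{\psi'^2}{2\psi}-2(n-1)K|\psi'|\geq-2(n-1)^2K^2\psi.
$$
Where $s^2\leq1/2$ we have $\psi\geq1/8$ and $|D^2\psi|\leq C(n)K$. Thus $\M_K^-(D^2\psi)+C(n)K^2\psi\geq0$ on $\{\psi>0\}$.

A multiple of any positive supersolution in $\Omega$ touches the $C^2$ function $\psi$ from above. Comparing the Hessians at the contact point gives $\mu_K^-(\Omega)\leq C(n)K^2$. Finally $R_\Omega^2\leq C(n)K^{-1/n}$.
\end{proof}

\section{An optimal lower bound for $\mu_K$}

\subsection{The lower bound}

The following argument is modeled on Gromov's proof of the isoperimetric inequality by mass transport \cite[Appendix I]{MS86}.

\begin{prop}\label{prop:lower}
The inequality \eqref{eq:lower} holds for every smooth bounded domain.
\end{prop}

\begin{proof}
Let $U\supset\bar\Omega$ be a bounded open set with $|U|=|\B_R|$, and let $v$ be given by Theorem \ref{thm:MA} $(1)$. The singular part of the measure $D^2v$ is nonnegative. So by \eqref{eq:Gaveau}, for every constant matrix $a\geq0$,
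$$
\tr(aD^2v)\geq n(\det a)^{1/n}R^{-1}
$$
in the sense of distributions in $U$. These linear inequalities and the bound $|\nabla v|\leq1$ are preserved by convolution. We may thus assume that $v$ is smooth and satisfies them pointwise in $\Omega$.

Set $\phi:=e^{-pv}$ with $p:=\frac{n}{2R}K^{-(n-1)/n}$. Let $I\leq a\leq KI$ and let $s\in[1,K]$ be the largest eigenvalue of $a$. Then $\det a\geq s$ and $ps\leq\frac{n}{2R}s^{1/n}$. Therefore
$$
\frac{\tr(aD^2\phi)}{\phi}=p^2\,a\nabla v\cdot\nabla v-p\tr(aD^2v)\leq p\Big(ps-\frac nR\,s^{1/n}\Big)\leq-\frac{np}{2R}.
$$
By \eqref{eq:def}, $\mu_K(\Omega)\geq np/(2R)$. It remains to let $R$ decrease to $R_\Omega$.
\end{proof}

\subsection{Iterated grids}

We turn to the examples, and first describe the mechanism. A diffusion which is $K$ times faster in one direction can cross a tube whose length is about $\sqrt K$ times its width. In a periodic grid of such tubes it can return to the nodes again and again. Seen from far away, it then behaves like a diffusion with ellipticity ratio about $\sqrt K$, which occupies a fraction $K^{-(n-1)/2}$ of the space. We can therefore repeat the construction at a larger scale. After many repetitions the density is close to $K^{-(n-1)}$, so that a set of bounded volume has diameter close to $K^{(n-1)/n}$. We will see that, attached to a fixed ball, such a set forces the eigenfunction to be almost constant on that ball.

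\smallskip

Fix an integer $J\geq1$ and a number $0<\alpha<1$. Until the end of Subsection \ref{sec:proof2}, $K$ is large in terms of $n,J,\alpha$, and the constants $c,C$ depend only on $n,J,\alpha$. We write $Q(x,r)$ for the closed cube $\{y\,;\ \max_k|y_k-x_k|\leq r\}$.

Let $M:=\lceil K\rceil$ and $\kappa_0:=K/n$. For $0\leq j\leq J$ set
$$
\ell_j:=M^{j-J-1},\qquad\eta_j:=M^{j-J-3},
$$
and for $1\leq j\leq J$ set
$$
\theta_j:=\frac{(\log K)^2}{\sqrt{\kappa_{j-1}}},\qquad\kappa_j:=\frac{1}{\theta_j\log K},\qquad w_j:=\theta_j\ell_j.
$$
The numbers $\ell_j$ and $w_j$ are the length and the width of the tubes of level $j$. By induction $\kappa_j=K^{2^{-j}+o(1)}$ and $\theta_j=K^{-2^{-j}+o(1)}$. In particular
\begin{equation}\label{eq:scales}
1\leq\kappa_j\leq K,\qquad3\ell_{j-1}\leq\frac{\ell_j}{\sqrt{\kappa_{j-1}}}\leq w_j=o(\ell_j).
\end{equation}

Let $N_0:=\R^n$. For $1\leq j\leq J$, the nodes and the grid of level $j$ are the closed sets
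\begin{align*}
N_j&:=\{x\in N_{j-1}\,;\ \dist(x_k,\ell_j\Z)\leq2nw_j\text{ for all }k\},\\
G_j&:=\{x\in\R^n\,;\ \dist(x_k,\ell_j\Z)\leq4nw_j\text{ for at least }n-1\text{ indices }k\}.
\end{align*}
Since $M$ is an integer, $\ell_j\Z^n\subset N_j$. Finally define
\begin{equation}\label{eq:D}
D:=(\theta_1\cdots\theta_J)^{-\frac{n-1}{n}}=K^{(1-2^{-J})\frac{n-1}{n}+o(1)}\leq K
\end{equation}
and
$$
E:=\bar\B_3\cup\big(\bar\B_{D+1}\cap G_1\cap\dots\cap G_J\big).
$$

\begin{lem}\label{lem:volume}
The compact set $E$ is contained in a smooth bounded domain $\Omega$ with $|\Omega|\leq C$.
\end{lem}

\begin{proof}
Let $G_j'$ be the union of the closed cells of the lattice $\ell_{j-1}\Z^n$ which meet $G_j$. This set is $\ell_j\Z^n$-periodic, and by \eqref{eq:scales} its density is at most $C\theta_j^{n-1}$. As $G_1'\cap\dots\cap G_{j-1}'$ is $\ell_{j-1}\Z^n$-periodic, the density of $G_1'\cap\dots\cap G_J'$ is the product of these densities. Since $\ell_J\leq1$, we get $|E|\leq C+CD^n(\theta_1\cdots\theta_J)^{n-1}\leq C$.

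Cover $E$ by finitely many small balls and join them by thin tubes, so as to get a connected open set of volume at most $|E|+1$. Take for $\Omega$ a smooth subdomain which contains $E$.
\end{proof}

Let $\phi$ be the eigenfunction of $\M_K$ in this domain $\Omega$, normalized by $\min_{\bar\B_1}\phi=1$ and extended by $0$ outside $\Omega$. Set
$$
u:=\min(\phi,1).
$$
This function is continuous on $\R^n$, $0\leq u\leq1$, and $u=1$ on $\bar\B_1$. The next definition expresses that $u$, restricted to $N_j$, is a supersolution with ellipticity ratio $\kappa_j$. We put
$$
q_{i,j}(\xi):=\xi_i^2-\kappa_j\sum_{k\neq i}\xi_k^2.
$$

\begin{defi}
A point $x\in N_j$ is \emph{$j$-good} if there exist no $i\in\{1,\dots,n\}$, $p\in\R^n$ and $t\geq\eta_j$ such that
\begin{equation}\label{eq:touch}
u(y)\geq P(y):=u(x)+p\cdot(y-x)+t\,q_{i,j}(y-x)
\end{equation}
for all $y\in N_j\cap Q(x,2\ell_j)$.
\end{defi}

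\subsection{A mean value inequality in a tube}

Fix $1\leq j\leq J$ and abbreviate $\ell:=\ell_j$, $w:=w_j$ and $r:=2\ell_{j-1}\leq w$. All the random points below take finitely many values, so that expectations are just convex combinations.

\begin{lem}\label{lem:tube}
Let $x\in N_{j-1}$, let $i\in\{1,\dots,n\}$, and let $s_-\leq x_i\leq s_+$ with $s_+-s_-\leq2\ell$. Consider the boxes
\begin{align*}
T&:=\{y\,;\ s_-<y_i<s_+,\ |y_k-x_k|<w\text{ for }k\neq i\},\\
T'&:=\{y\,;\ s_--r\leq y_i\leq s_++r,\ |y_k-x_k|\leq w+r\text{ for }k\neq i\}.
\end{align*}
Assume that every point of $N_{j-1}\cap T$ is $(j-1)$-good. Then there is a random point $X$ in $N_{j-1}\cap T'$ such that
$$
\E X=x,\qquad\E u(X)\leq u(x)+C\ell^2\eta_{j-1},\qquad\PP(s_-<X_i<s_+)\leq\tau,
$$
where $\tau=\tau(n,J,K)$ tends to $0$ faster than any power of $1/K$.
\end{lem}

\begin{proof}
Let $\sigma:=80\ell/\sqrt{\kappa_{j-1}}$. Then $r\leq\sigma$ and $w/\sigma=(\log K)^2/80$. We use the Phragm\'en-Lindel\"of barrier
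$$
b(y):=432\,\ell^2\eta_{j-1}\cos\Big(\frac{y_i-x_i}{3\ell}\Big)\sum_{k\neq i}\cosh\Big(\frac{y_k-x_k}{\sigma}\Big).
$$
On $T'$ the cosine lies in $[1/2,1]$, so $b\geq216\,\ell^2\eta_{j-1}$. Writing $|\xi'|^2=\sum_{k\neq i}\xi_k^2$, we have on $T'$
$$
-D^2b(\xi,\xi)\geq b\Big(\frac{\xi_i^2}{9\ell^2}-\frac{4|\xi_i||\xi'|}{3\ell\sigma}-\frac{|\xi'|^2}{\sigma^2}\Big)\geq b\Big(\frac{\xi_i^2}{18\ell^2}-\frac{9|\xi'|^2}{\sigma^2}\Big).
$$
If $y\in T$, then $Q(y,r)\subset T'$ and $b(y)/6\leq b\leq6b(y)$ on $Q(y,r)$. For $\xi\in Q(0,r)$, Taylor's formula and $27\cdot216\leq80^2$ give
\begin{align*}
b(y)+\nabla b(y)\cdot\xi-b(y+\xi)&\geq b(y)\Big(\frac{\xi_i^2}{216\ell^2}-\frac{27|\xi'|^2}{\sigma^2}\Big)\\
&\geq\frac{b(y)}{216\ell^2}\,q_{i,j-1}(\xi).
\end{align*}

Let $g$ be an affine function. If the minimum of $u+b-g$ over $N_{j-1}\cap T'$ were attained at a point $y\in T$, then \eqref{eq:touch} would hold at $y$, at level $j-1$, with $t=b(y)/(216\ell^2)\geq\eta_{j-1}$. This is excluded. The minimum is therefore attained on the compact set $\Sigma:=(N_{j-1}\cap T')\setminus T$.

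It follows that every affine minorant $g$ of $u+b$ on $\Sigma$ satisfies $g(x)\leq u(x)+b(x)$. So the convex envelope of $(u+b)|_\Sigma$ is at most $u(x)+b(x)$ at the point $x$. By compactness and Carath\'eodory's theorem, there is a random point $X$ in $\Sigma$ with
$$
\E X=x,\qquad\E u(X)+\E b(X)\leq u(x)+b(x).
$$
Since $b\geq0$ and $b(x)\leq C\ell^2\eta_{j-1}$, this proves the first two assertions. It also gives $\E b(X)\leq2$.

If $s_-<X_i<s_+$, then $|X_k-x_k|\geq w$ for some $k\neq i$, whence
$$
b(X)\geq216\,\ell^2\eta_{j-1}\cosh\big((\log K)^2/80\big).
$$
The right hand side grows faster than any power of $K$, and Markov's inequality gives the last assertion.
\end{proof}

\subsection{From one scale to the next}

\begin{prop}\label{prop:induction}
Let $0\leq j\leq J$.

$(1)$ If $x\in N_j$ and $Q(x,3\ell_j)\cap G_1\cap\dots\cap G_j\subset\Omega$, then $x$ is $j$-good.

$(2)$ If $j\geq1$, $x\in N_{j-1}$ and $Q(x,3\ell_j)\subset\Omega$, then there is $y\in N_j\cap Q(x,2\ell_j)$ such that $u(y)\leq u(x)+\eta_j$.
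\end{prop}

\begin{proof}
Let $j=0$ and $x\in\Omega$. If \eqref{eq:touch} holds, then $P$ touches from below at $x$ either $\phi$ or the constant $1$, and so $\M_K(D^2P)\leq0$. But $\M_K(D^2P)=2t(K-(n-1)\kappa_0)>0$. This proves $(1)$ for $j=0$.

Now let $j\geq1$ and assume $(1)$ at level $j-1$. We keep the notation $\ell,w,r$ and treat $(1)$ and $(2)$ together. In case $(1)$ we argue by contradiction and assume that \eqref{eq:touch} holds for some $i$, $p$ and $t\geq\eta_j$.

\smallskip

{\bf Step 1 :} We construct a martingale $x=X^0,X^1,\dots,X^n$ in $N_{j-1}$.

Given $X^{k-1}=z$, we obtain $X^k$ from Lemma \ref{lem:tube}, applied at $z$ in the direction $k$. For $[s_-,s_+]$ we take an interval between two consecutive points of $\ell\Z$ which contains $z_k$. There is one exception: in case $(1)$ and for $k=i$, we take $[s-\ell,s+\ell]$, where $s$ is the point of $\ell\Z$ nearest to $x_i$. We say that the move \emph{fails} if $s_-<X^k_k<s_+$. After a failure the point does not move any more.

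The $k$-th move changes each coordinate other than the $k$-th by at most $w+r\leq2w$. If it succeeds, it brings the $k$-th coordinate within $r\leq w$ of $s_-$ or $s_+$. All the boxes $T'$ which occur lie in $Q(x,\ell+Cw)\subset Q(x,2\ell)$.

We must verify the hypothesis of Lemma \ref{lem:tube} at the $k$-th move. Let $y\in N_{j-1}\cap T$. By \eqref{eq:scales},
$$
Q(y,3\ell_{j-1})\subset Q(y,w)\subset Q(x,3\ell).
$$
In case $(2)$ this cube lies in $\Omega$. In case $(1)$ we have $x\in N_j$ and no earlier move has failed, so every coordinate of $z$ is within $2nw+2(n-1)w$ of $\ell\Z$. At each point of $Q(y,w)$, the coordinates other than the $k$-th are then within $4nw$ of $\ell\Z$. Hence $Q(y,w)\subset G_j$, and
$$
Q(y,3\ell_{j-1})\cap G_1\cap\dots\cap G_{j-1}\subset\Omega.
$$
In both cases $y$ is $(j-1)$-good by the induction hypothesis.

Set $X:=X^n\in Q(x,2\ell)$. If no move fails, all the coordinates of $X$ are within $w+2(n-1)w\leq2nw$ of $\ell\Z$. Therefore
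\begin{equation}\label{eq:walk}
\E X=x,\qquad\E u(X)\leq u(x)+C\ell^2\eta_{j-1},\qquad\PP(X\notin N_j)\leq n\tau.
\end{equation}
Since $0\leq u\leq1$, some value $y\in N_j$ of $X$ satisfies $u(y)\leq\E u(X)+n\tau\leq u(x)+\eta_j$. This proves $(2)$. From now on we are in case $(1)$.

\smallskip

{\bf Step 2 :} We estimate the variances of $X$.

If no move fails, then $X_i$ is within $2nw$ of $s\pm\ell$, while $x_i$ is within $2nw$ of $s$. So $|X_i-x_i|\geq\ell/2$ with probability at least $1-n\tau$, and
$$
\E(X_i-x_i)^2\geq\ell^2/5.
$$

Let $k\neq i$. A centered random variable $\zeta$ with values in $[-d_1,d_2]$ satisfies $\E\zeta^2\leq d_1d_2$, because $(\zeta+d_1)(d_2-\zeta)\geq0$. We apply this, conditionally on $X^{k-1}=z$, to the increment of the $k$-th coordinate in the $k$-th move. Here $d_1=z_k-s_-+r$ and $d_2=s_+-z_k+r$. One of these numbers is at most $4nw$ and the other is at most $2\ell$. The other moves change the $k$-th coordinate by at most $2w$. As martingale increments are orthogonal,
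$$
\E(X_k-x_k)^2\leq8nw\ell+4(n-1)w^2\leq C\theta_j\ell^2.
$$
Recalling that $\kappa_j\theta_j=1/\log K$, we obtain
\begin{equation}\label{eq:variance}
\E\,q_{i,j}(X-x)\geq\ell^2/6.
\end{equation}

\smallskip

{\bf Step 3 :} We reach a contradiction.

Choose $y\in\ell\Z^n\subset N_j$ such that $\ell/2\leq|y_k-x_k|\leq2\ell$ and $p_k(y_k-x_k)\geq0$ for all $k$. At this point \eqref{eq:touch} gives $\frac\ell2\sum_k|p_k|\leq1+4nt\kappa_j\ell^2$. Hence
$$
P\leq C(1+t\kappa_j\ell^2)\qquad\text{on } Q(x,2\ell).
$$
We have $u(X)\geq P(X)$ when $X\in N_j$, and $u(X)\geq0$ always. By \eqref{eq:walk} and \eqref{eq:variance},
\begin{align*}
u(x)+C\ell^2\eta_{j-1}\geq\E u(X)&\geq\E P(X)-C\tau(1+t\kappa_j\ell^2)\\
&\geq u(x)+t\ell^2/6-C\tau(1+t\kappa_j\ell^2).
\end{align*}
Since $\tau$ is smaller than any power of $1/K$, this forces $t\leq C\eta_{j-1}$. For $K$ large this contradicts $t\geq\eta_j=M\eta_{j-1}$.
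\end{proof}

\subsection{Proof of Theorem \ref{thm2}}\label{sec:proof2}

Part $(1)$ is Proposition \ref{prop:lower}. To prove $(2)$ we show that the domain of Lemma \ref{lem:volume} satisfies $\mu_K(\Omega)\leq CD^{-\alpha}$.

\smallskip

{\bf Step 1 :} We construct a barrier for the largest scale. For $0<\delta<1$ let
$$
H(x):=\sum_{k=1}^n\big(x_k^2+\delta^2|x|^2\big)^{1/2},\qquad h:=H^\alpha.
$$
The function $h$ is smooth away from $0$ and homogeneous of degree $\alpha$, and $|x|^\alpha\leq h(x)\leq C|x|^\alpha$.

Let $|x|=1$ and choose $i$ with $|x_i|\geq n^{-1/2}$. For each term of $H$ with $k\neq i$, the first and second derivatives in $x_i$ are bounded by $\delta$. For the term $k=i$ they equal $\pm1+O(\delta^2)$ and $O(\delta^2)$. Thus $|H_i|=1+O(\delta)$ and $H_{ii}=O(\delta)$, with constants depending only on $n$. Fixing $\delta=\delta(n,\alpha)$ small, we get
$$
h_{ii}=\alpha H^{\alpha-2}\big(HH_{ii}-(1-\alpha)H_i^2\big)\leq-c.
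$$
By homogeneity, uniform continuity and the Cauchy-Schwarz inequality, for every $x$ with $|x|\geq1$ there is therefore an index $i$ such that
\begin{equation}\label{eq:h}
-D^2h(\xi,\xi)\geq c\,|x|^{\alpha-2}\Big(\xi_i^2-C\sum_{k\neq i}\xi_k^2\Big)\geq c\,|x|^{\alpha-2}\,q_{i,J}(\xi)
\end{equation}
at all points of $Q(x,2\ell_J)$. Here we used that $\ell_J\to0$ and $\kappa_J\to\infty$ as $K\to\infty$.

\smallskip

{\bf Step 2 :} We prove that
\begin{equation}\label{eq:nodes}
u+D^{-\alpha}h\geq1\qquad\text{on } N_J.
\end{equation}
The inequality holds on $\bar\B_1$, where $u=1$, and outside $\B_D$, where $h\geq D^\alpha$. If it fails, the left hand side attains its minimum over $N_J$ at a point $x$ with $1<|x|<D$. By \eqref{eq:h} and Taylor's formula, \eqref{eq:touch} then holds at $x$, at level $J$, with
$$
t=cD^{-\alpha}|x|^{\alpha-2}\geq cD^{-2}\geq cK^{-2}\geq\eta_J.
$$
On the other hand $Q(x,3\ell_J)\subset\B_{D+1}$, so $x$ is $J$-good by Proposition \ref{prop:induction} $(1)$. This contradiction proves \eqref{eq:nodes}.

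\smallskip

{\bf Step 3 :} We show that $\phi\geq m:=1-CD^{-\alpha}$ on $\bar\B_2$.

Let $x\in\bar\B_2$. Since $\bar\B_3\subset\Omega$, we can apply Proposition \ref{prop:induction} $(2)$ successively for $j=1,\dots,J$. This gives a point $y\in N_J\cap\B_3$ with $u(y)\leq u(x)+J\eta_J$. By \eqref{eq:nodes} and $D\leq K$,
$$
\phi(x)\geq u(x)\geq1-D^{-\alpha}h(y)-JK^{-3}\geq1-CD^{-\alpha}.
$$

\smallskip

{\bf Step 4 :} We estimate $\mu:=\mu_K(\Omega)$. In $\B_2$ we have $\Delta\phi\leq\M_K(D^2\phi)=-\mu\phi\leq-\mu m$. By the maximum principle,
$$
\phi(x)\geq m+\frac{\mu m}{2n}\,(4-|x|^2),\qquad x\in\B_2.
$$
Taking the minimum over $\bar\B_1$ gives $1\geq m\big(1+\frac{3\mu}{2n}\big)$, and so $\mu\leq CD^{-\alpha}$. By Lemma \ref{lem:volume} and \eqref{eq:D},
$$
R_\Omega^2\,\mu_K(\Omega)\leq K^{-\alpha(1-2^{-J})\frac{n-1}{n}+o(1)}.
$$
Given $\e>0$, we choose $J$ large and $\alpha$ close to $1$, and $(2)$ follows.

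Finally, the supersolution $1-|x|^2$ and the inequality $\M_K(X)\geq\tr X$ show that $2n\leq\mu_K(\B_1)\leq\mu_1(\B_1)$ for all $K$. So the last assertion of the theorem follows from $(1)$ and $(2)$. \qed

\subsection{Convex domains and large dimensions}

In two situations the ball is optimal up to a constant factor.

\begin{theorem}\label{thm3}
Let $n\geq2$, $K\geq1$, and let $\Omega\subset\R^n$ be a smooth bounded domain.

$(1)$ We have $\mu_K(\Omega)\geq\big(1-6\sqrt{K/n}\big)\,\mu_K(\Omega^*)$.

$(2)$ If $\Omega$ is convex, then $\mu_K(\Omega)\geq c\,\mu_K(\Omega^*)$ with an absolute constant $c>0$.
\end{theorem}

\begin{proof}
We may assume that $R_\Omega=1$. We first claim that for every real $m>2$,
\begin{equation}\label{eq:ball}
\mu_K(\B_1)\leq\max\Big(2m^2n,\ \frac{m}{m-2}\cdot\frac{n^2}{4K}\Big).
\end{equation}
Let $s:=1-r^2$ and $\psi:=s_+^m$. In $\B_1$ we have
$$
\frac{\psi'}{r\psi}=-\frac{2m}{s},\qquad\frac{\psi''}{\psi}=\frac{2m}{s^2}\big(2(m-1)(1-s)-s\big).
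$$
Where $s\geq1/m$ we take $a=I$ and get $L_a\psi/\psi\geq-2mn/s\geq-2m^2n$. Where $s<1/m$ we take $a=I+(K-1)\,\omega\otimes\omega$ and get
$$
\frac{L_a\psi}{\psi}\geq\frac{4Km(m-2)}{s^2}-\frac{2mn}{s}\geq-\frac{m}{m-2}\cdot\frac{n^2}{4K}.
$$
Lemma \ref{lem:comp} bounds $\mu_K(\B_t)$ for every $t>1$, and \eqref{eq:ball} follows as $t\to1$.

For $(1)$ let $m:=\sqrt{n/(8K)}$, so that $2/m\leq6\sqrt{K/n}$. If $m\leq2$ there is nothing to prove. Otherwise \eqref{eq:lower} and \eqref{eq:ball} give
$$
\mu_K(\Omega)\geq\frac{n^2}{4K}\geq\Big(1-\frac2m\Big)\mu_K(\B_1).
$$
This also shows that, for fixed $K$, the ratio of the two sides of \eqref{eq:lower} tends to $1$ for balls as $n\to\infty$.

For $(2)$ we adapt the bound of the Monge-Amp\`ere eigenvalue by $\Vert u_0\Vert_\infty^{-1}$ from \cite{Li85,BZ23}. Let $u_0$ be given by Theorem \ref{thm:MA} $(2)$. By \eqref{eq:Gaveau} we have $\tr(aD^2u_0)\geq n$ for all $a\geq I$. Hence $\M_K(-D^2u_0)\leq-n$, and testing \eqref{eq:def} with $-u_0$ gives
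$$
\mu_K(\Omega)\geq n\,\Vert u_0\Vert_\infty^{-1}.
$$
For $x\in\Omega$, the set $\nabla u_0(\Omega)$ contains the interior of $|u_0(x)|\,(\Omega-x)^\circ$, and its volume is $\int_\Omega\det D^2u_0=|\Omega|$. By \eqref{eq:BM},
$$
|u_0(x)|^n\leq\frac{|\Omega|}{|(\Omega-x)^\circ|}\leq\frac{|\Omega|^2}{c_0^n|\B_1|^2}=c_0^{-n}.
$$
Together with \eqref{eq:lower} this yields $\mu_K(\Omega)\geq\max\big(c_0n,\,n^2/(4K)\big)$. Comparing with \eqref{eq:ball} for $m=3$, we obtain $(2)$ with $c=\min(c_0/18,\,1/3)$.
\end{proof}

\end{document}
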